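\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\defterm}[1]{\emph{#1}}
\newcommand*{\rev}{\mathrm{rev}}
\newcommand*{\WP}{\operatorname{WP}}
\newcommand*{\cfwp}{U(\mathcal{CF})}
\newcommand*{\dcfwp}{U(\mathcal{DCF})}
\newcommand*{\der}{\Rightarrow^*}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[Cancellation and determinism]{Cancellation and determinism for context-free word problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

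\begin{abstract}
This paper proves that every right-cancellative semigroup with context-free word problem has deterministic context-free word problem. This extends a consequence of the Muller--Schupp theorem for groups and answers a question of Brough, Cain, and Pfeiffer. The result follows from a general theorem on formal languages: every reversible context-free language is accepted by a real-time deterministic pushdown automaton, which can be computed from a grammar. The proof also characterizes the right-cancellative monoids with context-free word problem as quotients of certain regular trees by rational relations. Two further questions of the same authors are answered: a cancellative semigroup with context-free word problem need not be automatic, and there is an infinite periodic semigroup with context-free word problem.
\end{abstract}

\maketitle

\section{Introduction}

The finitely generated groups with context-free word problem are exactly the virtually free ones \cite{MS83,Dun85}. It follows that nondeterminism is of no help for groups: if some pushdown automaton accepts the word problem, then so does a deterministic one. The geometric reason is that the Cayley graph of such a group is a context-free graph in the sense of Muller and Schupp \cite{MS85}. Ceccherini-Silberstein and Woess extended the geometry, and with it the determinism, to Schreier graphs \cite{CW12}, and Rodaro developed the theory for inverse graphs \cite{Rod23}. All of this work relies on being able to traverse each edge backwards by reading an inverse letter.

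For a semigroup $S$ with a finite generating set $A$, Duncan and Gilman \cite{DG04} proposed the language
\begin{equation}
\label{eq:wp}
\WP(S,A)=\{u\#v^\rev : u,v\in A^+,\ u=_S v\}
\end{equation}
as the word problem, and asked for the structure of the semigroups for which it is context-free \cite[Question~4]{DG04}. Answers are known for completely simple semigroups \cite{HHOT12} and for finitely presented special monoids \cite{NB22}. In both cases the problem reduces to one about a subgroup. Brough, Cain, and Pfeiffer showed that a context-free word problem of a semigroup need not be deterministic, and asked whether it must be so when the semigroup is cancellative \cite[Question~10.1]{BCP19}. They also asked for a characterization in the cancellative case (part of Question~10.2), whether the semigroup must then be automatic (Question~4.3), and whether an infinite periodic semigroup can have context-free word problem (Question~10.3). Their question on groups of units was settled by Nyberg-Brodda \cite{NB21}. The present paper answers the four questions just listed.

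The main theorem concerns languages in general. Call a language $L$ \defterm{reversible} if
\begin{equation}
\label{eq:rev}
xy,\ x'y,\ xy'\in L\implies x'y'\in L .
\end{equation}
Equivalently, its (possibly infinite) trim minimal automaton remains deterministic when it is run backwards; the regular languages of this kind are Angluin's zero-reversible languages \cite{Ang82}. We prove that \emph{every reversible context-free language is deterministic} (Theorem~\ref{thm:main}). No inverse letters are required. The theorem contains the determinism results for groups and Schreier graphs mentioned above, and it applies to the word problem of every right-cancellative monoid. It is not a consequence of the theory of context-free graphs, since the Cayley graph of a cancellative monoid with context-free word problem need not be a context-free graph.

Section~\ref{sec:examples} gives an example of that phenomenon, and shows that left cancellation does not imply determinism. Section~\ref{sec:reversible} proves the main theorem. Section~\ref{sec:cancellative} deduces determinism for right-cancellative semigroups (Theorem~\ref{thm:det}) and answers Duncan and Gilman's question for right-cancellative monoids and cancellative semigroups (Theorem~\ref{thm:structure} and Corollary~\ref{cor:cancellative}). The answer is in terms of normal forms, rather than an algebraic decomposition. Section~\ref{sec:automatic} treats automaticity, and Section~\ref{sec:periodic} constructs an infinite semigroup with context-free word problem in which every cube is zero. Some open problems are collected in Section~\ref{sec:open}.

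\section{Preliminaries}

The word problem of a monoid is defined as in \eqref{eq:wp}, with $A^*$ in place of $A^+$. Following \cite{BCP19}, we call a finitely generated semigroup or monoid $\cfwp$ if its word problem is context-free, and $\dcfwp$ if it is deterministic context-free. Neither property depends on the finite generating set \cite[Proposition~8]{HHOT12}. A pushdown automaton is \defterm{real-time} if it reads a letter in every move.

We use the standard closure properties of context-free and deterministic context-free languages \cite{HU79} and of rational relations \cite{Ber79}. Recall that a relation on $A^*$ is \defterm{rational} if it is accepted by a finite automaton whose edges are labelled by pairs of words. If $\rho$ is rational, then $\{u\#v^\rev:(u,v)\in\rho\}$ is context-free.

Given a language $L\subseteq A^*$, write $u\equiv v$ if $uy\in L\iff vy\in L$ for all $y\in A^*$. This is a right congruence. A word is \defterm{live} if it is a prefix of a word in $L$.

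\begin{lemma}
\label{lem:nerode}
Let $L$ be reversible.
\begin{enumerate}
\item If $uy,vy\in L$ for some $y$, then $u\equiv v$.
\item If $uf\equiv vf$ and $uf$ is live, then $u\equiv v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part restates \eqref{eq:rev}. For the second, choose $y$ with $ufy\in L$ and apply the first part to $fy$.
\end{proof}

\begin{lemma}
\label{lem:wprev}
The word problem of a right-cancellative monoid $M$ is reversible.
\end{lemma}

\begin{proof}
Suppose that $xy,x'y,xy'\in\WP(M,A)$. If $y$ contains $\#$, write $y=s\#v^\rev$. Then $xs=_Mv=_Mx's$, so $x=_Mx'$, and we may replace $x$ by $x'$ in $xy'$. Otherwise $x=u\#s^\rev$ for some $u,s\in A^*$. Then $y^\rev s=_Mu=_M(y')^\rev s$, so $y^\rev=_M(y')^\rev$, and we may replace $y$ by $y'$ in $x'y$.
\end{proof}

\section{Examples}
\label{sec:examples}

Consider the monoids
\begin{align*}
M_1&=\langle a,b,t,c\mid at^\alpha c=bt^{2\alpha}c\ \ (\alpha\geq1)\rangle,\\
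M_2&=\langle a,b,t,c_1,c_2,c_3,c_4\mid at^\alpha c_1=bt^\alpha c_2,\ at^\alpha c_3=bt^{2\alpha}c_4\ \ (\alpha\geq1)\rangle.
\end{align*}
Call the two sides of a defining relation \defterm{partners}. In either presentation each side of a relation has exactly one partner, and distinct occurrences of sides in a word cannot overlap. Replacing a side by its partner neither creates nor destroys any other occurrence. So every word factors uniquely into its occurrences of sides and its remaining letters, and two words are equal in the monoid exactly when their factorizations agree up to exchanging partners. Equality is therefore a rational relation, and both monoids are $\cfwp$.

Partners begin with different letters. Hence, if two equal words begin with the same letter, their first factors are identical and what follows those factors is equal. Thus both monoids are left-cancellative. In $M_2$ partners also end with different letters, so $M_2$ is cancellative.

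\begin{example}
\label{eg:left}
The left-cancellative $\cfwp$ monoid $M_1$ is not $\dcfwp$. Intersecting its word problem with $at^+c\#ct^+\{a,b\}$ and taking the right quotient by $\{a,b\}$ gives
\[
\{at^\alpha c\#ct^\beta:\alpha\geq1,\ \beta\in\{\alpha,2\alpha\}\}.
\]
Both operations preserve determinism. However, $\{0^\alpha1^\beta:\alpha\geq 1,\ \beta\in\{\alpha,2\alpha\}\}$ is an inverse gsm-image of the displayed language, and is a standard example of a language that is not deterministic \cite{GG66}.
\end{example}

\begin{example}
\label{eg:graph}
The right Cayley graph of the cancellative $\cfwp$ monoid $M_2$ is not a context-free graph. Write $x^{-1}$ for the backward traversal of an edge labelled $x$. The walk labelled $c_2c_1^{-1}c_3c_4^{-1}$ leads from $bt^\alpha$, through $at^\alpha$, to $bt^{2\alpha}$. Hence
\[
bt\,(c_2c_1^{-1}c_3c_4^{-1})^j\,t^{-\beta}b^{-1}
\]
labels a closed walk at $1$ if and only if $\beta=2^j$. So the labels of closed walks at $1$ do not form a context-free language, as they would in a context-free graph \cite{MS85,CW12}.
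\end{example}

\section{Reversible languages}
\label{sec:reversible}

Throughout this section $L\subseteq A^*$ is a reversible context-free language. We may assume that $L\not\subseteq\{\eps\}$. Fix a grammar for $L\setminus\{\eps\}$ in Chomsky normal form, with set of nonterminals $N$ and start symbol $X_0$, in which every nonterminal occurs in the derivation of some word. Choose $k\geq1$ such that each $X\in N$ derives a word $s_X\in A^+$ of length at most $k$, and put $r=2k+1$. For a word $W$, let $W[i,j]$ be the factor consisting of letters $i+1$ to $j$.

Say that $X\in N$ is \defterm{expected after} $u\in A^*$ if $X_0\der uX\beta$ for some sentential form $\beta$. By Lemma~\ref{lem:nerode},
\begin{equation}
\label{eq:replace}
\text{if $X$ is expected after $u$ and derives $x$ and $x'$, then $ux$ is live and $ux\equiv ux'$.}
\end{equation}
A \defterm{chord} of $W$ is a pair $(i,j)$ such that some nonterminal expected after $W[0,i]$ derives $W[i,j]$. Its \defterm{length} is $j-i$. Whether $(i,j)$ is a chord depends only on $W[0,j]$. By \eqref{eq:replace}, a word with a chord longer than $k$ can be shortened within its $\equiv$-class. This use of the words $s_X$ goes back to the triangulations of Muller and Schupp \cite{MS83}.

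Our automaton will store a word equivalent to its input and keep that word free of long chords. Such a word can lie in $L$ only if it is short, so acceptance is then easy to decide. The difficulty is that shortening the end of the word may create new chords, which may reach arbitrarily far down the stack. We prevent this by cutting the word into blocks, each ending in a \emph{guard}. Before any chord can pass over a guard, the word must enter one of finitely many \emph{exit} classes. We shorten the word only along routes that avoid the exits, and we discard the guard when the input reaches one.

We first isolate the finite information that must be remembered below a guard. The \defterm{type} of $u\in A^*$ is
\[
T(u)=\{(Y,z): |z|\leq k,\ u=u'z,\ \text{$Y$ is expected after $u'$}\}\subseteq N\times A^{\leq k}.
\]
Let $T\subseteq N\times A^{\leq k}$. Say that $X$ is \defterm{$T$-expected after} $h\in A^*$ if $Y\der zhX\beta$ for some $(Y,z)\in T$ and some $\beta$. This property is decidable, and if $T=T(u)$ it implies that $X$ is expected after $uh$. A \defterm{$T$-word} is a word $hx\in A^*$ such that some nonterminal $T$-expected after $h$ derives $x$. Let $\sim_T$ be the least right congruence on $A^*$ such that
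\begin{itemize}
\item[(E1)] $hx\sim_Thx'$ whenever a nonterminal $T$-expected after $h$ derives both $x$ and $x'$;
\item[(E2)] $h\sim_Th'$ whenever $hf\sim_Th'f\sim_Ty$ for some word $f$ and some $T$-word $y$.
\end{itemize}
The relation $\sim_T$ is recursively enumerable.

\begin{lemma}
\label{lem:sound}
If $T=T(u)$ and $h\sim_Th'$, then $uh\equiv uh'$.
\end{lemma}

\begin{proof}
The relation $\{(h,h'):uh\equiv uh'\}$ is a right congruence, and it satisfies (E1) by \eqref{eq:replace}. It satisfies (E2) by Lemma~\ref{lem:nerode}(2), since $uy$ is live for every $T$-word $y$.
\end{proof}

Let $F_T$, the set of \defterm{exits}, be the union of the $\sim_T$-classes of the $T$-words of length at most $2k$. A \defterm{frame} is a pair $(T,\gamma)$ with $T\subseteq N\times A^{\leq k}$ and $\gamma\in A^r$. With respect to this frame, a word $w$ is
\begin{itemize}
\item \defterm{safe} if no prefix of $\gamma w$ longer than $\gamma$ has the form $hx$, where $|h|\leq k$ and some nonterminal $T$-expected after $h$ derives $x$;
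\item \defterm{admissible} if $\gamma w'\notin F_T$ for every non-empty prefix $w'$ of $w$;
\item \defterm{minimal} if it is admissible and no shorter admissible word $w'$ satisfies $\gamma w'\sim_T\gamma w$.
\end{itemize}
Admissible words are safe, because a prefix $hx$ as above is equivalent by (E1) to some $T$-word $hs_X$ of length at most $2k$. All three properties pass to prefixes. For minimality, note that if $w_1w_2$ is admissible and $w_1'$ is an admissible word with $\gamma w_1'\sim_T\gamma w_1$, then $w_1'w_2$ is admissible.

Finally, a word $\gamma\in A^r$ \defterm{guards} $u$ if every chord $(i,j)$ of $u\gamma$ with $j>|u|$ has length at most $k$.

\begin{lemma}
\label{lem:guard}
Suppose that $\gamma$ guards $u$, that $T=T(u)$, and that $w$ is safe for $(T,\gamma)$. Put $W=u\gamma w$, $p=|u|$ and $q=|u\gamma|$. Then:
\begin{enumerate}
\item $W$ has no chord $(i,j)$ with $i\leq p$ and $j>q$;
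\item for $p<i\leq|W|$, a nonterminal is expected after $W[0,i]$ if and only if it is $T$-expected after $W[p,i]$;
\item $W\notin L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tree of a derivation from $X_0$, and a nonterminal node $\nu$ such that the leaves to its left spell a prefix of $W$ longer than $p$. Define the \emph{start} of a node to be the number of leaves to its left. Let $\mu$ be the first node on the path from the root to $\nu$ whose start $l$ exceeds $p$. Then $\mu$ is a right child. Its parent has some label $Y$ and some start $l'\leq p$, and its left sibling shows that $(l',l)$ is a chord of $W$.

If $l\leq q$, then $l-l'\leq k$, because $\gamma$ guards $u$. In that case $(Y,W[l',p])\in T$. Reading the derivation downwards from $Y$, we obtain:
\begin{itemize}
\item[$(*)$] if $l\leq q$, then $l\leq p+k$, and the label of any node on the path from $\mu$ to $\nu$, with start $l''$, is $T$-expected after $W[p,l'']$.
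\end{itemize}

For (1), suppose that $X_0\der W[0,i]X\beta\der W[0,j]\beta$, with $i\leq p$ and $j>q$. In the corresponding tree, let $\nu$ be the parent of the $(q+1)$-th leaf. Its start is $q$, so $l\leq q$. The displayed occurrence of $X$ lies on the path to $\nu$ and has start at most $p$, so $\mu$ lies below it. Hence the label of $\mu$ derives $W[l,j']$ for some $j'$ with $q<j'\leq j$. By $(*)$, this label is $T$-expected after $W[p,l]$, which has length at most $k$. This contradicts the safety of $w$.

The `if' part of (2) has already been noted. For the converse, let $\nu$ be the displayed occurrence of $X$ in a derivation $X_0\der W[0,i]X\beta$. Applying (1) to the chord $(l',l)$ gives $l\leq q$, and then $(*)$ applies to $\nu$.

If $W\in L$, then $(0,|W|)$ is a chord longer than $k$. This is excluded by the definition of a guard if $w=\eps$, and by (1) otherwise. So (3) holds.
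\end{proof}

We next show that a long minimal word always supplies a new guard. Let $E_T$ be the set of words $h$ such that either $h$ is $\sim_T$-equivalent to a word of length at most $r+k$, or $hf\in F_T$ for some $f$ with $|f|\leq2k$. By (E2), for each $f$ and each of the finitely many classes in $F_T$, the words $h$ for which $hf$ lies in that class form at most one class. Hence $E_T$ is a union of finitely many $\sim_T$-classes.

For a given frame $(T,\gamma)$, all minimal words $w$ for which $\gamma w$ lies in a given class have the same length. There are only finitely many frames. We can therefore fix $d\geq k$ such that, for every frame,
\begin{equation}
\label{eq:d}
\text{if $w$ is minimal for $(T,\gamma)$ and $|w|\geq d$, then $\gamma w\notin E_T$.}
\end{equation}

\begin{lemma}
\label{lem:push}
Suppose that $\gamma$ guards $u$, that $T=T(u)$, and that $g\delta$ is minimal for $(T,\gamma)$, where $|g|=d$ and $|\delta|=r$. Then:
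\begin{enumerate}
\item $\delta$ guards $u\gamma g$;
\item $T(u\gamma g)=\{(X,z):|z|\leq k,\ g=g'z,\ \text{$X$ is $T$-expected after $\gamma g'$}\}$;
\item $gf$ is admissible for $(T,\gamma)$ whenever $|f|\leq2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=u\gamma g\delta$, $p=|u|$ and $q=|u\gamma|$. Suppose that a nonterminal $X$ gives a chord $(i,j)$ of $W$ with $j>q+d$ and $j-i>k$. By Lemma~\ref{lem:guard}, $i>p$ and $X$ is $T$-expected after $W[p,i]$. So
\[
W[p,j]\sim_TW[p,i]s_X .
\]
The word $W[q,j]$ is minimal and longer than $d$, so $W[p,j]\notin E_T$ by \eqref{eq:d}.

If $i\leq q$, then $W[p,i]s_X$ has length at most $r+k$, which is a contradiction. If $i>q$, then $W[q,i]s_X$ is shorter than the minimal word $W[q,j]$, and so is not admissible. Since $W[q,i]$ is admissible, we can write $s_X=s's''$ with $W[p,i]s'\in F_T$. Then $W[p,j]$ is equivalent to a word of length at most $2k+|s''|\leq r+k$, which is again a contradiction. This proves (1).

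Part (2) follows from Lemma~\ref{lem:guard}(2), since $|g|\geq k$. For (3), note that $g$ is minimal, so $\gamma g\notin E_T$ by \eqref{eq:d}. Thus $\gamma gf'\notin F_T$ for every prefix $f'$ of $f$.
\end{proof}

Put $n=d+r$. Every word factors uniquely as
\begin{equation}
\label{eq:blocks}
W=g_1\gamma_1\,g_2\gamma_2\cdots g_m\gamma_m\,w,\qquad |g_i|=d,\quad|\gamma_i|=r,\quad|w|<n .
\end{equation}
We call the words $g_i\gamma_i$ its \defterm{blocks}, and write $u_i=g_1\gamma_1\cdots\gamma_{i-1}g_i$ and $T_i=T(u_i)$. Let $K$ be the set of words \eqref{eq:blocks} such that either $m=0$ or the following hold:
\begin{itemize}
\item[(K1)] $g_1\gamma_1$ is a shortest word in its $\equiv$-class;
\item[(K2)] $g_{i+1}\gamma_{i+1}$ is minimal for $(T_i,\gamma_i)$ whenever $1\leq i<m$;
\item[(K3)] $w$ is admissible for $(T_m,\gamma_m)$.
\end{itemize}
By (K1) and \eqref{eq:replace}, $\gamma_1$ guards $u_1$. By Lemma~\ref{lem:push} and induction, $\gamma_i$ guards $u_i$ for every $i$, and $T_{i+1}$ is determined by $T_i$, $\gamma_i$ and $g_{i+1}$. A finite automaton can therefore compute the types $T_i$ and check (K1)--(K3) as it reads $W$. So $K$ is regular. It is also prefix-closed.

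For $W\in K$ and $a\in A$, define a word $W\cdot a$ as follows.
\begin{itemize}
\item[(M1)] If $m=0$, let $W\cdot a=w'$, where $w'$ is a shortest word with $w'\equiv wa$.
\item[(M2)] If $m\geq1$ and $\gamma_mwa\notin F_{T_m}$, then $wa$ is admissible for $(T_m,\gamma_m)$. Choose a minimal word $w'$ with $\gamma_mw'\sim_{T_m}\gamma_mwa$, and let $W\cdot a=u_m\gamma_mw'$.
\item[(M3)] If $m\geq1$ and $\gamma_mwa\in F_{T_m}$, choose $f$ with $|f|\leq2k$ and $f\sim_{T_m}\gamma_mwa$, and let $W\cdot a=u_mf$.
\end{itemize}
The choices are made once and for all, and depend only on $w$, $a$ and, if $m\geq 1$, the frame $(T_m,\gamma_m)$.

\begin{lemma}
\label{lem:K}
Let $W\in K$ and $a\in A$. Then:
\begin{enumerate}
\item $W\cdot a\in K$ and $W\cdot a\equiv Wa$;
\item if $W\in L$, then $|W|<n$;
\item every chord of $W$ has length less than $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (1) is immediate for (M1), and follows from Lemma~\ref{lem:sound} for (M2) and (M3). In (M1) and (M2) we have $|w'|\leq n$. If $|w'|<n$, then $w'$ is the new remainder, and is admissible in case (M2). If $|w'|=n$, then $w'$ is a new block satisfying (K1) or (K2), and the new remainder is empty. In (M3) the last block disappears, and the new remainder is $g_mf$, of length at most $d+2k<n$. If $m\geq2$, it is admissible for $(T_{m-1},\gamma_{m-1})$ by Lemma~\ref{lem:push}(3). So $W\cdot a\in K$ in every case.

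Part (2) follows from Lemma~\ref{lem:guard}(3). For (3), let $(i,j)$ be a chord with $j>n$, and choose $t$ with $tn<j\leq(t+1)n$. Then $W[0,j]=u_t\gamma_tw''$ with $w''$ admissible for $(T_t,\gamma_t)$. By Lemma~\ref{lem:guard}(1), $i>|u_t|=tn-r$, so $j-i<n+r<2n$.
\end{proof}

\begin{theorem}
\label{thm:main}
Every reversible context-free language is accepted by a real-time deterministic pushdown automaton. Such an automaton can be computed from any context-free grammar for the language.
\end{theorem}

\begin{proof}
The automaton stores a word $W\in K$, initially empty. In the notation of \eqref{eq:blocks}, its stack holds the symbols $(T_i,g_i,\gamma_i)$ for $1\leq i\leq m$, and its state holds $w$. The lowest of these symbols is marked, so that the state can also record whether $m=0$. On reading $a$, the automaton replaces $W$ by $W\cdot a$. This move depends only on $a$, the state and the top symbol, and it pushes or pops at most one symbol; the type in a pushed symbol is $T(g_1)$ or is given by Lemma~\ref{lem:push}(2). The automaton accepts when $m=0$ and $w\in L$. By Lemma~\ref{lem:K}, the stored word is always $\equiv$-equivalent to the input read so far, and it lies in $L$ exactly in the accepting states. So the automaton accepts $L$.

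The constant $d$ was not obtained effectively, so to compute an automaton we search for one. A \emph{candidate} consists of a number $d\geq k$ and an automaton of the kind just described, in which each move has one of the shapes (M1)--(M3), but $w'$ and $f$ are arbitrary words with $|w'|\leq n$ and $|f|\leq2k$. Types in pushed symbols are calculated by the same formulas as before. For any candidate, one can compute the pairs (state, top symbol) that occur in reachable configurations. Call the candidate \emph{certified} if the following hold for each such pair and each move from it. Here $w$ is the word in the state and, when $m\geq1$, $(T,\gamma)$ is the frame in the top symbol.
\begin{itemize}
\item[(a)] The move replaces a word by an equivalent one, with respect to $\equiv$ if $m=0$ and to $\sim_T$ otherwise.
\item[(b)] If $m=0$ and the move pushes a block $g\delta$, then $\delta$ guards $g$.
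\item[(c)] If $m\geq1$, then $w$ is safe for $(T,\gamma)$. If in addition the move pushes a block $g\delta$, then $g\delta$ is safe for $(T,\gamma)$, and no prefix of $\gamma g\delta$ longer than $\gamma g$ has the form $hx$, where $|x|>k$ and some nonterminal $T$-expected after $h$ derives $x$.
\end{itemize}
Conditions (b) and (c) are decidable. Condition (a) is semi-decidable: $\sim_T$ is recursively enumerable, liveness is decidable, and $u\equiv v$ holds exactly when neither word is live or $uy,vy\in L$ for some $y$. The automaton constructed above is certified, so a search through all candidates will find a certified one.

Finally, every certified candidate accepts $L$. By induction on the length of the input, (b), (c) and parts (1) and (2) of Lemma~\ref{lem:guard} show that each stack symbol records the true type $T(u_i)$ and that $\gamma_i$ guards $u_i$. Then (a) and Lemma~\ref{lem:sound} show that the stored word is $\equiv$-equivalent to the input. By (c) and Lemma~\ref{lem:guard}(3), the stored word is not in $L$ when $m\geq1$.
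\end{proof}

Since equivalence of deterministic pushdown automata is decidable \cite{Sen01}, so is equivalence of context-free grammars that are known to generate reversible languages. We record two further consequences.

The first extends the determinism theorem of \cite{CW12}, which assumes that the letters generate the group as a semigroup. For the second, recall that $L$ is \defterm{substitutable} in the sense of Clark and Eyraud \cite{CE07} if any two non-empty words that share a two-sided context in $L$ share all their contexts.

\begin{corollary}
A context-free language is deterministic if it is the preimage of a coset of a subgroup under a homomorphism from $A^*$ to a group, or if it is substitutable.
\end{corollary}

\begin{proof}
Cosets are closed under $(g_1,g_2,g_3)\mapsto g_1g_2^{-1}g_3$, and in a group $x'y'=(x'y)(xy)^{-1}(xy')$. So the preimage of a coset is reversible. If $L$ is substitutable, then $\{y:ay\in L\}$ is reversible for each letter $a$. A deterministic automaton can read the first letter and then run the automaton for the corresponding language.
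\end{proof}

\section{Right-cancellative semigroups}
\label{sec:cancellative}

We can now answer \cite[Question~10.1]{BCP19}. Only right cancellation is needed, and by Example~\ref{eg:left} it cannot be replaced by left cancellation.

\begin{theorem}
\label{thm:det}
Every right-cancellative $\cfwp$ semigroup or monoid is $\dcfwp$. Moreover, its word problem with respect to any finite generating set is accepted by a real-time deterministic pushdown automaton.
\end{theorem}

\begin{proof}
For monoids, combine Lemma~\ref{lem:wprev} and Theorem~\ref{thm:main}.

For a semigroup $S$, adjoining an identity may destroy right cancellation, so instead we mark the two ends of the input. Let $\{\bar a:a\in A\}$ be a disjoint copy of $A$, and let
\[
L=\{\bar au\#v^\rev\bar b: a,b\in A,\ u,v\in A^*,\ au=_Sbv\}.
\]
This language is context-free. Suppose that $xy,x'y,xy'\in L$. If one of $x,x'$ is empty, then the marks force the other to be empty, and likewise for $y,y'$; in these cases $x'y'\in L$ trivially. If all four words are non-empty, the argument of Lemma~\ref{lem:wprev} applies within $S$. So $L$ is reversible.

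Take the automaton for $L$ given by Theorem~\ref{thm:main}. To accept $\WP(S,A)$, pass it the first input letter with a mark and all later letters unmarked. For each letter $b$ after $\#$, also record in the state whether reading $\bar b$ instead would have led to acceptance, and accept according to this record.
\end{proof}

The construction also reveals the structure of these monoids. Let $M$ be a monoid with a finite generating set $A$. A \defterm{suffix rule} for $M$ is a triple $(C,x,y)$, where $C\subseteq A^*$ is regular, $x,y\in A^*$, and $ux=_Muy$ for all $u\in C$. The rule rewrites $ux$ to $uy$ for each $u\in C$.

\begin{definition}
A \defterm{tree structure} for $M$ over $A$ is a non-empty prefix-closed regular language $J\subseteq A^*$ such that:
\begin{itemize}
\item[(T1)] the relation $\{(V,W)\in J\times J:V=_MW\}$ is rational;
\item[(T2)] there is a finite set of suffix rules for $M$ such that, for all $W\in J$ and $a\in A$, one of these rules rewrites $Wa$ to a word in $J$.
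\end{itemize}
\end{definition}

By (T2), every element of $M$ has a representative in $J$. Thus $M$ is the quotient of the tree $J$ by a rational relation, and multiplication by a generator lifts to a bounded move in the tree. Neither condition suffices alone. The language $A^*$ satisfies (T2) for every monoid. The language $a^*b^*$ satisfies (T1) for the free commutative monoid on $\{a,b\}$, which is not $\cfwp$.

\begin{theorem}
\label{thm:structure}
For a right-cancellative monoid $M$ with a finite generating set $A$, the following are equivalent:
\begin{enumerate}
\item $M$ is $\cfwp$;
\item $M$ is $\dcfwp$;
\item $M$ has a tree structure over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:det}.

Assume (1), and let $L=\WP(M,A)$, so that $L^\rev=L$. Take a grammar for $L$ in Chomsky normal form and a disjoint copy with every rule reversed. Add a new start symbol having the rules of both old start symbols, and discard useless nonterminals. In the resulting grammar for $L$, the mirror image of any parse tree becomes a parse tree on exchanging nonterminals with their copies. Apply Section~\ref{sec:reversible} to this grammar, and put $J=K\cap A^*$.

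If $x\in A^*$ and $x'\equiv x$, then $x'\#x^\rev\in L$, so $x'\in A^*$ and $x'=_Mx$. Hence $W\cdot a\in J$ for all $W\in J$ and $a\in A$. The moves (M1) are given by finitely many suffix rules with $C=\{\eps\}$. The moves (M2) and (M3) from a frame $(T,\gamma)$ are given by finitely many triples $(C,\gamma wa,y)$, where $C$ consists of the words $u\in A^*$ of type $T$ such that $u\gamma\in K$ and $n$ divides $|u\gamma|$. This language is regular, because the finite automaton for $K$ computes these types. The triples are suffix rules by Lemma~\ref{lem:sound}. This proves (T2).

For (T1), let $V,W\in J$ with $V=_MW$, and consider a parse tree of $V\#W^\rev$. The subtrees hanging to the left of the path from the root to $\#$ give chords of $V$. In the mirror image of the tree, those hanging to the right give chords of $W$. By Lemma~\ref{lem:K}(3), each of these subtrees has fewer than $2n$ leaves.

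Now form a finite automaton with state set $N$ and initial state $X_0$, whose final states are the nonterminals $X$ having a rule $X\to\#$. For each rule $X\to YZ$ and each $x\in A^*$ with $|x|<2n$, include an edge from $X$ to $Z$ labelled $(x,\eps)$ if $Y\der x$, and an edge from $X$ to $Y$ labelled $(\eps,x^\rev)$ if $Z\der x$. Every pair accepted by this automaton consists of words equal in $M$, and we have just seen that it accepts $(V,W)$. Restricting its relation to $J\times J$ proves (T1).

Conversely, assume (3). Choose a complete deterministic finite automaton, with state set $Q$ and initial state $q_0$, whose state after reading a word determines membership in each language $C$ occurring in the rules. Put $\Sigma=Q\times A$. For $W=a_1\cdots a_t$, let $\widehat W=(q_0,a_1)(q_1,a_2)\cdots(q_{t-1},a_t)$, where $q_i$ is the state after $a_1\cdots a_i$. A pushdown automaton with $\widehat W$ on its stack and $q_t$ in its control can read a letter, append it to $W$, and apply a nondeterministically chosen rule. Starting from $W=\eps$ and reading $u$, it reaches only words equal to $u$ in $M$. By (T2), at least one of these words lies in $J$.

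Record a computation as a word over $A\cup\Sigma\cup\overline\Sigma$, listing in order the letters read, the symbols pushed, and barred copies of the symbols popped. The records allowed by the finite control form a regular language $R$. Let $D$ be the context-free language of words that become empty on deleting the letters in $A$ and repeatedly cancelling factors $\sigma\bar\sigma$. A word in $R$ records an actual computation ending with stack $\sigma_1\cdots\sigma_t$ exactly when it lies in $D\sigma_1D\cdots\sigma_tD$.

By (T1), the language $\{\widehat V\#\widehat W^\rev:V,W\in J,\ V=_MW\}$ is context-free. Insert $D$ at every position to the left of $\#$ and $D^\rev$ at every position to its right, intersect with $R\#R^\rev$, and erase the symbols in $\Sigma\cup\overline\Sigma$. These operations preserve context-freeness, and the result is $\WP(M,A)$.
\end{proof}

With two-sided cancellation, condition (T2) becomes purely metric.

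\begin{corollary}
\label{cor:cancellative}
A cancellative monoid $M$ with a finite generating set $A$ is $\cfwp$ if and only if there are a non-empty prefix-closed regular language $J\subseteq A^*$ and a constant $c$ such that:
\begin{enumerate}
\item equality in $M$ is a rational relation on $J$;
\item for all $W\in J$ and $a\in A$, the element $Wa$ has a representative in $J$ at distance at most $c$ from $W$ in the tree $A^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (T2) implies (2). Conversely, if (2) holds, write $Wa=ux$ and the representative as $uy$, with $|x|,|y|\leq c+1$. Left cancellation gives $x=_My$, so $(A^*,x,y)$ is a suffix rule. Only finitely many such rules arise, so (T2) holds.
\end{proof}

This covers all cancellative semigroups. Indeed, if $S$ is cancellative and has no identity, then $S^1$ is cancellative and $\WP(S^1,A)=\WP(S,A)\cup\{\#\}$.

\section{Relationship to automaticity}
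\label{sec:automatic}

An \defterm{automatic structure} for a semigroup $S$ consists of a finite generating set $B$ and a regular language $J\subseteq B^+$ mapping onto $S$, such that each relation
\[
J_x=\{(V,W)\in J\times J:Vx=_SW\}\qquad(x\in B\cup\{\eps\})
\]
is accepted by a finite automaton reading the two words synchronously \cite{CRRT01}. Requiring only that these relations be rational gives the \defterm{quasi-automatic} semigroups of \cite{BCR19}. For monoids we allow $J\subseteq B^*$.

\begin{proposition}
Every right-cancellative $\cfwp$ monoid is quasi-automatic.
\end{proposition}

\begin{proof}
Let $J$ be a tree structure. The relation $J_\eps$ is rational by (T1). For a generator $a$, the pairs $(V,W)\in J\times J$ such that one of the rules in (T2) rewrites $Va$ to $W$ form a rational relation. Its composition with $J_\eps$ is $J_a$.
\end{proof}

The conclusion cannot be strengthened to automaticity, even with two-sided cancellation. This answers \cite[Question~4.3]{BCP19}.

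\begin{proposition}
The cancellative $\cfwp$ monoid $M_2$ of Section~\ref{sec:examples} is not automatic.
\end{proposition}

\begin{proof}
Suppose that it is. Then it has an automatic structure $(B,J)$ in which each element has exactly one representative \cite[Section~5]{CRRT01}. Write $\ell(s)$ for the length of the representative of $s$.

By uniqueness and right cancellation, each $J_x$ is an injective function. If the two words of a pair in $J_x$ differed in length by more than the number of states of its automaton, then pumping the end of the longer word would give the shorter one a second partner. So $|\ell(sx)-\ell(s)|$ is bounded independently of $s$ for each $x\in B$, and hence for each fixed $x\in M_2$.

The defining relations now give a constant $C$ such that $\ell(bt^\alpha)$ and $\ell(bt^{2\alpha})$ are both within $C$ of $\ell(at^\alpha)$, for all $\alpha\geq1$. Therefore $\ell(bt^{2^j})\leq\ell(bt)+2Cj$. But $bt^\alpha$ is the only word over the original generators representing that element, so $\ell(bt^\alpha)$ grows at least linearly in $\alpha$. This is a contradiction.
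\end{proof}

\section{Periodic semigroups}
\label{sec:periodic}

The classical infinite periodic semigroups of Morse and Hedlund \cite{MH44} are Rees quotients of free semigroups. If $I$ is a context-free ideal of $A^+$, then the Rees quotient $A^+/I$ has the context-free word problem
\begin{equation}
\label{eq:rees}
\{u\#u^\rev:u\in A^+\}\cup I\#I^\rev .
\end{equation}
So it suffices to find a context-free ideal that has infinite complement and contains a power of every word. Infinite square-free languages with context-free complement are known \cite{MBH87}; here the complement must also be an ideal.

Let $A=\{a,b,\bar a,\bar b\}$. Call $a,b$ \defterm{opening} and $\bar a,\bar b$ \defterm{closing} letters. The \defterm{height} of a word is its number of opening letters minus its number of closing letters. A word is \defterm{balanced} if it has height $0$ and no prefix has negative height. Each balanced word factors uniquely into \defterm{primes}, which are the words consisting of an opening letter, a balanced word and a closing letter.

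For balanced $x$, let $\nu(x)$ be the number of primes in this factorization that begin with $a$, and put $\nu(xa)=\nu(x)+1$ and $\nu(xb)=\nu(x)$. Let $w\mapsto w^\dagger$ be the involution that reverses a word and exchanges $a\leftrightarrow\bar b$ and $b\leftrightarrow\bar a$. It negates height and preserves the set of balanced words.

The \defterm{forbidden} words are the following words and their images under $\dagger$, where $x,y$ are balanced and $o,o',o''$ are opening letters:
\begin{itemize}
\item[(F1)] $ax\bar b$, $bx\bar a$, and $\bar ba$;
\item[(F2)] $ax\bar a\,ay\bar a$, where $\nu(y)\leq\nu(x)$;
\item[(F3)] $o\,xo'\,yo''$, where $\nu(xo')\leq\nu(yo'')$.
\end{itemize}
The primes beginning with a given letter form a context-free language. Each of (F2) and (F3) is obtained by substituting these languages into a context-free language that compares two counts. Hence the ideal $I$ of words containing a forbidden factor is context-free.

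\begin{lemma}
\label{lem:cube}
If $u\in A^+$, then $u^3\in I$.
\end{lemma}

\begin{proof}
Every factor of the infinite word $u^\omega$ of length at most $2|u|+1$ occurs in $u^3$. Suppose that none of these factors is forbidden. This supposition is preserved on replacing $u$ by a cyclic conjugate or by $u^\dagger$.

Suppose first that $u$ has height $0$. We may assume that $u$ is balanced, so that $u^\omega$ is a periodic product of primes of length at most $|u|$. By (F1), each of them has the form $ax\bar a$ or $bx\bar b$, and one of the second kind is never followed by one of the first. By periodicity they are all of the same kind and, using $\dagger$, we may assume that it is the first. Then (F2) forces $\nu(x)$ to increase strictly along a periodic sequence, which is impossible.

Otherwise, we may assume that $u$ has height $h>0$. For $i\geq0$, let $o_i$ be the letter following the longest prefix of $u^\omega$ of height $i$. Then $o_i$ is an opening letter, and the factor $x_i$ between $o_i$ and $o_{i+1}$ is balanced. Since $o_{i+h}$ occurs $|u|$ places after $o_i$, the factor $o_ix_io_{i+1}x_{i+1}o_{i+2}$ has length at most $2|u|+1$. By (F3), the non-negative integers $\nu(x_io_{i+1})$ decrease strictly for ever, which is also impossible.
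\end{proof}

\begin{lemma}
\label{lem:infinite}
The set $A^+\setminus I$ is infinite.
\end{lemma}

\begin{proof}
Define balanced words recursively by $c_0=\eps$ and
\[
a_j=ac_j\bar a,\qquad b_j=bc_j\bar b,\qquad c_j=a_0a_1\cdots a_{j-1}\,b_{j-1}\cdots b_1b_0 .
\]
Then $\nu(c_j)=j$ and, by induction, $c_j^\dagger=c_j$. So it suffices to check that no $c_m$ has a factor listed in (F1)--(F3).

Every occurrence of a prime in $c_m$ is some $a_j$ or $b_j$, and $\bar b$ is never followed by $a$. This excludes (F1). Two adjacent primes beginning with $a$ are $a_ja_{j+1}$ for some $j$, which excludes (F2).

Finally, consider a factor $o\,xo'\,yo''$ with $x,y$ balanced and $o,o',o''$ opening. The letter $o$ begins some $a_i$ or $b_i$. Then $xo'$ is a prefix of $c_i$, and $o'$ begins one of the primes $a_j$ or $b_j$ in the factorization of $c_i$, with $j<i$. In the first case $\nu(xo')=j+1$, and in the second $\nu(xo')=i$. So $j<\nu(xo')\leq i$. The same reasoning applied to $o'yo''$ gives $\nu(yo'')\leq j$. This excludes (F3).
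\end{proof}

Lemmata~\ref{lem:cube} and~\ref{lem:infinite}, together with \eqref{eq:rees}, answer \cite[Question~10.3]{BCP19}.

\begin{theorem}
There is an infinite four-generator $\cfwp$ semigroup with zero that satisfies $x^3=0$. In particular, there is an infinite periodic $\cfwp$ semigroup.
\end{theorem}

\section{Further open problems}
\label{sec:open}

Duncan and Gilman's question remains open for semigroups in general. The results above suggest three more specific questions. First, the proof of Theorem~\ref{thm:main} gives no explicit bound on the constant $d$ in \eqref{eq:d}.

\begin{question}
How large must a deterministic pushdown automaton for a reversible context-free language be, in terms of the size of a grammar?
\end{question}

The defining relations of $M_2$ force $t=1$ in any group, so $M_2$ does not embed in a group.

\begin{question}
Is every $\cfwp$ subsemigroup of a group automatic?
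\end{question}

\begin{question}
Is there an infinite $\cfwp$ semigroup satisfying $x^2=0$?
\end{question}

\end{document}
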